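\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DD}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\Dcap}{D_{\mathrm{cap}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\providecommand{\norm}[1]{\lVert#1\rVert}
\providecommand{\inner}[2]{\langle#1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Explicit sets of small discrepancy]{\textbf{Explicit point sets with small discrepancy for half-spaces and caps}}
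\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a formula for $N$ points in the $d$-dimensional unit cube whose discrepancy for half-spaces, rotated boxes and simplices is $N^{1/2-1/(2d)+o(1)}$. The exponent is optimal for every $d\ge2$. On the two-dimensional sphere we show that the Fibonacci lattice has cap discrepancy of exact order $N^{3/8}$, contrary to a conjecture of Aistleitner, Brauchart and Dick, and we modify it to obtain $O(N^{1/3})$. The proofs adapt discrepancy estimates for typical cut and project sets.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

The discrepancy of a finite point set, relative to a family of test regions, is the largest difference between the number of points in a region and the number predicted by its volume. For axes parallel boxes in the unit cube of $\R^d$, classical formulas produce $N$ points whose discrepancy is a power of $\log N$. When the regions may be rotated, the best possible discrepancy is a power of $N$. Accounts of both cases are given in \cite{BC87,Mat99}.

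The correct power has been known for decades. Beck's method of random sampling gives the upper bound $N^{1/2-1/(2d)}\sqrt{\log N}$ for rotated boxes and similar families \cite{Bec84a,BC87}. Alexander \cite{Ale91} proved that half-spaces alone force a discrepancy $\gg N^{1/2-1/(2d)}$, and Matou\v{s}ek \cite{Mat95} matched this by the partial colouring method.

These upper bounds are existence proofs. Beck's argument can be turned into a deterministic search, which keeps track of all test regions and takes time polynomial in $N$ (see \cite{Cha00} for the technique), but the search yields no description of the points. The problem considered here is to reach the optimal exponent \emph{explicitly}. We ask for a formula for each point, involving no search over point sets, that can be evaluated in time polynomial in $\log N$. The corresponding problem for the mean square discrepancy of axes parallel boxes was solved by Chen and Skriganov \cite{CS02}.

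For half-spaces the standard explicit sets fall well short. Lattices and nets come with the bound $N^{1-1/d}$, and a lattice can do no better, because its points lie on few parallel hyperplanes. Good lattices do exist if the directions of the faces are fixed in advance \cite{CGT11}. For prime $N$, Weil's estimate gives $N^{1/2+o(1)}$ for the points $(j,j^2,\dots,j^d)/N$ modulo $1$. In the plane one can bend a lattice, which leads to questions resembling the Gauss circle problem. We know of no earlier explicit construction that reaches the optimal exponent for any $d\ge2$, or that goes below $1/2$ for $d\geq3$. Theorem \ref{main:polytopes} reaches it in all dimensions.

Our starting point is the work of Haynes, Julien, Koivusalo and Walton \cite{HJKW} on cubical cut and project sets. Counting patches in such a set amounts to counting visits of a linear map, taken modulo $1$, to a box. They bound the error by the Erd\H{o}s--Tur\'an--Koksma inequality and average the resulting sum over the linear map, finding that a typical map has only logarithmic discrepancy. General regions are then treated by adding up errors over cubes. The mean estimate of Beck and Chen for half-planes \cite{BC93} is an earlier result in a similar spirit.

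No single map is typical for all half-spaces, since tilting the half-space has the effect of changing the map. We therefore divide the unit cube into $\sqrt N$ cells and use a different linear map in each. The maps are arranged so that \emph{the sum over the cells meeting any one hyperplane does the work of the average over maps}. There are about $N^{1/2-1/(2d)}$ such cells, and their mean error is $N^{o(1)}$.

To carry this out we use linear maps on digits, as in the Kronecker-type sequences of Larcher and Niederreiter \cite{LN93}, and duality in a large prime base, as in \cite{CS02}. Letting half of the digits select a linear function of the other half recalls the Maiorana--McFarland construction \cite{McF73}. Running through all multipliers of a finite field, in place of finding a good one, is the device behind Justesen's codes \cite{Jus72}.

The same problem is well known on the sphere $S^2$, where half-spaces cut out caps. The optimal order is $N^{1/4}$ up to a logarithmic factor \cite{Bec84a,Bec84b}. Lubotzky, Phillips and Sarnak \cite{LPS86} gave explicit sets with discrepancy at most $N^{2/3+o(1)}$. Aistleitner, Brauchart and Dick \cite{ABD12} obtained $O(N^{1/2})$ for the spherical Fibonacci lattice, and conjectured from numerical data that its true order is $N^{1/4}$ times a power of $\log N$. The later bounds for explicit sets that we know of, such as \cite{Eta21,Fer24}, also have exponent $1/2$. We show that the true exponent for the Fibonacci lattice is $3/8$, and we give an explicit set with exponent $1/3$. On the sphere we do not reach the optimal exponent.

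\subsection{Statement of results}

Fix $d\ge2$. For a collection $X$ of $N$ points of $[0,1)^d$, counted with multiplicity, define the {\bf discrepancy}
\[
D_n(X)\coloneqq\sup_P\bigl|\#(X\cap P)-N\,|P\cap[0,1)^d|\bigr|,
\]
where $P$ runs over intersections of at most $n$ open or closed half-spaces. Thus $D_{d+1}$ controls all simplices and $D_{2d}$ all rotated boxes.

Let $p$ be a prime, and put $q=p^d$ and $k=d-1$. A basis of $\F_q$ over $\F_p$ identifies $\F_q$ with the set of {\bf digits} $\DD\coloneqq\{0,\dots,p-1\}^d$. Let $\gamma$ generate $\F_q^\times$; any basis and any generator will do. Given $m\geq1$ and digits $x_1,\dots,x_{2m}$, define $km$ further digits by
\begin{equation}\label{eq:formula}
x_{2m+k(j-1)+r}\coloneqq\sum_{i=1}^{m+1-j}\gamma^{ir}\,x_i\,x_{2m+2-i-j}
\qquad(1\le j\le m,\ 1\le r\le k),
\end{equation}
with arithmetic in $\F_q$. Reading the digits as vectors again, set
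\[
X_{p,m}\coloneqq\Bigl\{\sum_{l=1}^{(d+1)m}x_l\,p^{-l}\ \Bigm|\ x_1,\dots,x_{2m}\in\DD\Bigr\}.
\]
This is a set of $N=q^{2m}$ points, and $N^{1/2-1/(2d)}=p^{(d-1)m}$. Our main result is proved in Section \ref{sec:polytopes}.

\begin{theorem}\label{main:polytopes}
There is a constant $C$, depending only on $d$, such that for all primes $p$ and all $m,n\ge1$,
\[
D_n(X_{p,m})\ll_n \exp(q)\,(C\log p)^{d^2m+n}\,p^{(d-1)m}.
\]
In particular, if $\epsilon>0$ and $p$ is large enough in terms of $d$ and $\epsilon$, then $D_n(X_{p,m})\ll_{n,p}N^{\frac12-\frac1{2d}+\epsilon}$.
\end{theorem}

For an arbitrary large $N$, let $p$ be the largest prime with $p^{2d}\le\log N$. Expand $N=\sum_m N_mq^{2m}$ with $0\le N_m<q^2$, and let $X_N$ consist of $N_m$ copies of $X_{p,m}$ for each $m$, where $X_{p,0}=\{0\}$.

\begin{corollary}\label{cor:all N}
For every $n\ge1$,
\[
D_n(X_N)\ll_n N^{\frac12-\frac1{2d}+\epsilon(N)},\qquad\text{where}\quad \epsilon(N)\ll\frac{\log\log\log N}{\log\log N}.
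\]
\end{corollary}

Each point of $X_N$ is obtained from its index by $O((\log N)^2)$ operations in a field with fewer than $\log N$ elements. Repeated points may be separated, since moving each point by at most $1/N$ changes $D_n$ by $O(n)$. By Alexander's bound, the exponent $\frac12-\frac1{2d}$ cannot be lowered even for $n=1$.

Now let $\mu$ be normalised area on $S^2$. The {\bf cap discrepancy} $\Dcap(X)$ of a finite set $X\subset S^2$ is the supremum of $|\#(X\cap B)-\mu(B)\#X|$ over all caps $B$. For $\alpha\in\R$ and $\beta\in[0,1]$, let $S_N$ consist of the $N$ points with heights and longitudes
\[
z_j=1-\frac{2(j+\beta)}N,\qquad \phi_j=2\pi j\alpha\qquad(0\le j<N).
\]
We call $S_N$ a {\bf Fibonacci spiral} if
\begin{equation}\label{eq:bad}
h\norm{h\alpha}\ge\tfrac13\qquad\text{for }1\le h<N.
\end{equation}
This holds for every $N$ when $\alpha$ is the golden ratio. It also holds when $N=F_i$ is a Fibonacci number and $\alpha=F_{i-1}/F_i$, which is the spherical Fibonacci lattice of \cite{ABD12}.

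\begin{theorem}\label{main:fibonacci}
Every Fibonacci spiral satisfies $N^{3/8}\ll\Dcap(S_N)\ll N^{3/8}$, with absolute constants.
\end{theorem}

The obstruction responsible for the exponent $3/8$ occurs only at high latitudes, so it can be avoided by using three axes. Let
\[
\Omega\coloneqq\{x\in S^2\mid |x_3|<\min(|x_1|,|x_2|)\},
\]
and let $S_N'$ be the union of $S_N\cap\Omega$ and its images under the cyclic permutations of the coordinates.

\begin{theorem}\label{main:three}
If $S_N$ is a Fibonacci spiral, then $\#S_N'=N+O(N^{1/3})$ and $\Dcap(S_N')\ll N^{1/3}$.
\end{theorem}

Section \ref{sec:toolbox} collects the facts about digits and exponential sums that we need. The cube is treated in Section \ref{sec:polytopes}. The upper bounds on the sphere are proved in Section \ref{sec:caps}, and the lower bound in Section \ref{sec:lower}.

\subsection{Notation}
\begin{itemize}
\item $e(x)=\exp(2\pi ix)$, and $\norm x=\dist(x,\Z)$.
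\item $|x|$ is the maximum norm of a vector, and $\lfloor x\rfloor$ is taken coordinatewise.
\item $|A|$ is the Lebesgue measure of a set $A$.
\item $\psi(x)=x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$. At integers either value $\pm\frac12$ is allowed.
\end{itemize}
Constants implied by $\ll$, $\asymp$ and $O$ depend only on $d$ and on any subscripts. The letter $C$ denotes a large constant depending only on $d$, which may change between occurrences.

\section{Toolbox}\label{sec:toolbox}

\subsection{Digits and characters}

For $a\in\Z^d$, let $\bar a\in\F_q$ have coordinates $a$ modulo $p$ in the chosen basis, and let $a^*\in\F_q$ have these coordinates in the dual basis for the trace form. Both maps are additive with kernel $p\Z^d$, and
\[
\Tr(a^*\bar y)\equiv\inner ay\pmod p.
\]

A {\bf grid cube} is a set $p^l(z+[0,1)^d)$ with $l\in\Z$ and $z\in\Z^d$. Its $q$ children of side $p^{l-1}$ are indexed by $\DD$. For $\xi\in\R^d$ and $l\ge1$, let $\xi^{(l)}\in\DD$ be the residue of $\lfloor p^{1-l}\xi\rfloor$ modulo $p$. This digit records which child of its grid cube of side $p^l$ contains $\xi$.

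For $v\in\Z^d$ put
\[
r(v)\coloneqq\prod_{i=1}^d\frac1{\max\{1,\dist(v_i,p\Z)\}},\qquad\text{so that}\quad\sum_{v\in\DD}r(v)\le(3+2\log p)^d.
\]

\begin{lemma}\label{lem:digit}
For $\theta\in\R^d$ there are coefficients $w(\theta,a)$ such that
\[
e(\inner\theta y/p)=\sum_{a\in\DD}w(\theta,a)\,e(\inner ay/p)\qquad(y\in\DD)
\]
and $|w(\theta,a)|\le r(\lfloor\theta\rfloor-a)$. If $a\ne0$, then also $|w(\theta,a)|\le\pi|\theta|\,r(\lfloor\theta\rfloor-a)$.
\end{lemma}

\begin{proof}
By Fourier inversion, $w(\theta,a)=q^{-1}\sum_{y\in\DD}e(\inner{\theta-a}y/p)$. This is a product of $d$ normalised geometric sums. The $i$th has modulus at most
\[
\min\{1,|\sin\pi\theta_i|/(2\rho_i)\},\qquad \rho_i=\dist(\theta_i-a_i,p\Z).
\]
Let $b_i=\dist(\lfloor\theta_i\rfloor-a_i,p\Z)$. If $b_i\ge2$ then $2\rho_i\ge2(b_i-1)\ge b_i$, which gives the first bound. For the second we may assume that $|\theta|<1/2$. Choose $i$ with $a_i\ne0$. Then $2\rho_i\ge\max\{1,b_i\}$, and $|\sin\pi\theta_i|\le\pi|\theta|$.
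\end{proof}

\subsection{Exponential sums}

The first statement below combines the Erd\H{o}s--Tur\'an and Koksma inequalities \cite[Chapter 2]{KN74}. The second is the Kusmin--Landau inequality \cite[Theorem 2.1]{GK91}.

\begin{lemma}\label{lem:ET}
For real $x_1,\dots,x_J$ and $H\ge1$,
\[
\Bigl|\sum_{j=1}^J\psi(x_j)\Bigr|\ll\frac JH+\sum_{1\le h<H}\frac1h\Bigl|\sum_{j=1}^Je(hx_j)\Bigr|.
\]
\end{lemma}

\begin{lemma}\label{lem:KL}
If $F'$ is continuous and monotone on an interval $I$, and $\norm{F'}\ge\lambda>0$ there, then $\sum_{j\in I\cap\Z}e(F(j))\ll1/\lambda$.
\end{lemma}

\subsection{Diophantine approximation}

Suppose that \eqref{eq:bad} holds. For $K\le h<\min(2K,N)$, the numbers $h\alpha$ are at distance $\gg1/K$ from each other and from $0$ modulo $1$. The sum of $1/\norm{h\alpha}$ over this range is therefore $\ll K\log 2K$, and so
\begin{equation}\label{eq:reciprocals}
\sum_{1\le h<N}\frac1{h\norm{h\alpha}}\ll(\log N)^2.
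\end{equation}

\section{Quantitative estimates for polytopes}\label{sec:polytopes}

Put $L=p^m$. A {\bf cell} is a grid cube of side $1/L$ in $[0,1)^d$, labelled by its digits $c=(c_1,\dots,c_m)$. Every cell contains exactly $L^d$ points of $X_{p,m}$. Rescale the cell to $[0,1)^d$ and write $y_l=x_{m+l}$. These points then form a subset $Y_c$ of the grid
\[
G=\Bigl\{\sum_{l=1}^{dm}y_l\,p^{-l}\Bigm| y_l\in\DD\Bigr\},
\]
which has spacing $L^{-d}$. By \eqref{eq:formula}, $Y_c$ is the graph of an $\F_q$-linear map, giving the last $km$ digits in terms of the first $m$. For a function $F$ on $G$ let
\[
\Delta_c(F)\coloneqq\frac1{\#Y_c}\sum_{y\in Y_c}F(y)-\frac1{\#G}\sum_{y\in G}F(y).
\]
When $F(y)=e(\inner\xi y)$ with $\xi\in\R^d$, we write $\Delta_c(\xi)$.

To $a=(a_1,\dots,a_{dm})\in\DD^{dm}$ attach the polynomials
\[
h_j(t)\coloneqq\sum_{r=1}^ka^*_{m+k(j-1)+r}\,t^r\in\F_q[t]\qquad(1\le j\le m).
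\]
Substitute \eqref{eq:formula} into $\sum_la_l^*\bar y_l$ and collect the coefficient of each free digit $\bar y_{m+1-l}$. We find that the character $\prod_le(\inner{a_l}{y_l}/p)$ is trivial on $Y_c$ if and only if
\begin{equation}\label{eq:dual}
a^*_{m+1-l}+\sum_{j=1}^lh_j(\gamma^{l+1-j})\,\bar c_{l+1-j}=0\qquad(1\le l\le m).
\end{equation}
Otherwise it has mean zero on $Y_c$. For a non-zero solution $a$ of \eqref{eq:dual}, some $h_j$ is non-zero. We say that $a$ has {\bf depth} $s$ if $h_1=\dots=h_s=0$ and $h_{s+1}\ne0$. For $0\le s<m$, let $Y^\perp_{c,s}$ be the set of solutions of depth $s$, and put $L_s=Lp^{ks}$.

Our first lemma plays the part of the Erd\H{o}s--Tur\'an--Koksma inequality. For $v\in\DD^{dm}$, put $r(v)=\prod_lr(v_l)$, and let $\xi\ominus v\in\DD^{dm}$ have entries $\xi^{(l)}-v_l$ modulo $p$.

\begin{lemma}\label{lem:ETK}
For every cell $c$ and every $\xi\in\R^d$,
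\[
|\Delta_c(\xi)|\le\sum_{s=0}^{m-1}\min\Bigl\{1,\frac{\pi|\xi|}{L_s}\Bigr\}\sum_{v\in\DD^{dm}}r(v)\,\mathbf 1\bigl[\xi\ominus v\in Y^\perp_{c,s}\bigr].
\]
\end{lemma}

\begin{proof}
We have $e(\inner\xi y)=\prod_le(\inner{p^{1-l}\xi}{y_l}/p)$. Expand each factor by Lemma \ref{lem:digit}. The mean over $G$ retains only the term $a=0$, and the mean over $Y_c$ retains the solutions of \eqref{eq:dual}. Hence
\[
\Delta_c(\xi)=\sum_{s=0}^{m-1}\ \sum_{a\in Y^\perp_{c,s}}\ \prod_{l=1}^{dm}w(p^{1-l}\xi,a_l).
\]
Writing $a=\xi\ominus v$, the product is at most $r(v)$ in modulus. If $a$ has depth $s$, then $a_l\ne0$ for some $l>m+ks$. The second bound of Lemma \ref{lem:digit}, applied at this $l$, supplies the factor $\pi|\xi|/L_s$.
\end{proof}

For a hyperplane $H$, let $\CC(H)$ be the set of cells which meet $H$, so that $\#\CC(H)\ll L^{d-1}$. The next lemma replaces the integration over linear maps in \cite[Lemma 3.1]{HJKW}.

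\begin{lemma}\label{lem:count}
Let $H$ be a hyperplane, $\Lambda\subset\R^d$ a line, and $Q$ a grid cube of side $L$. Fix $v\in\DD^{dm}$ and $0\le s<m$. There are at most $\exp(q)\,C^mp^{ks}$ pairs $(c,z)$ such that
\[
c\in\CC(H),\qquad z\in Q\cap\Z^d,\qquad (z+[0,1)^d)\cap\Lambda\ne\emptyset,\qquad z\ominus v\in Y^\perp_{c,s}.
\]
\end{lemma}

\begin{proof}
Let $\omega$ be normal to $H$ and $\nu$ parallel to $\Lambda$, with $|\omega|=|\nu|=1$. Define
\begin{align*}
\mathcal A&\coloneqq\{a\in\Z^d\mid |a|<p,\ |\inner a\omega|\le d\},\\
\mathcal B&\coloneqq\{b\in\Z^d\mid |b|<p,\ |b-t\nu|\le1\text{ for some }t\in\R\}.
\end{align*}
Then $\#\mathcal A\ll p^{d-1}$ and $\#\mathcal B\ll p$. If two children of a grid cube both meet $H$, their digits differ by an element of $\mathcal A$. If both meet $\Lambda$, their digits differ by an element of $\mathcal B$. The same two sets serve at every scale.

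For $\lambda\in\F_q$ let
\[
M(\lambda)\coloneqq\#\{(a,b)\in\mathcal A\times\mathcal B\mid\lambda\bar a+b^*=0\}.
\]
The pair $(0,0)$ is counted for every $\lambda$, and any other pair for at most one $\lambda$. Therefore $M(\lambda)\geq1$ and
\begin{equation}\label{eq:mean}
\sum_{\lambda\in\F_q}M(\lambda)\le q+\#\mathcal A\,\#\mathcal B\ll q.
\end{equation}

The digits $z^{(l)}$ with $l>m$ are determined by $Q$, and hence so are the polynomials $h_j$ attached to $z\ominus v$. We may assume that these have depth $s$. Put $\lambda_i=h_{s+1}(\gamma^i)$. The polynomial $h_{s+1}$ is non-zero, has no constant term and has degree at most $k$, so it takes each value at most $k$ times. As $\gamma^i$ runs periodically through $\F_q^\times$, \eqref{eq:mean} gives $\sum_{i=1}^mM(\lambda_i)\ll m+q$. By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:product}
\prod_{i=1}^mM(\lambda_i)\le C^m(1+q/m)^m\le\exp(q)\,C^m.
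\end{equation}

We now choose the digits of $z$ and $c$, from coarse to fine. The equations \eqref{eq:dual} with $l\le s$ determine $z^{(m)},\dots,z^{(m+1-s)}$. For $1\le i\le m-s$, the equation with $l=s+i$ prescribes the value of
\[
\bigl(z^{(m+1-s-i)}\bigr)^*+\lambda_i\bar c_i
\]
in terms of $v$, $Q$ and $c_1,\dots,c_{i-1}$. At this stage $c_i$ selects a child of a known cube, and this child must meet $H$. Likewise $z^{(m+1-s-i)}$ selects a child of a known cube, which must meet $\Lambda$. Any two admissible choices of this pair of digits thus differ by a pair counted in $M(\lambda_i)$, so there are at most $M(\lambda_i)$ choices.

Finally, the last $s$ digits of $c$ can be chosen in at most $(\#\mathcal A)^s\le C^sp^{ks}$ ways. The lemma follows from \eqref{eq:product}.
\end{proof}

Together these lemmas control the total error along a hyperplane, on average over a segment of frequencies.

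\begin{lemma}\label{lem:segment}
Let $H$ be a hyperplane and $T>0$. If $|\nu|=1$ and $|\xi_0|\le nT$, then
\[
\int_{-T}^T\sum_{c\in\CC(H)}|\Delta_c(\xi_0+t\nu)|\,dt\ll_n\exp(q)\,(C\log p)^{d^2m}\,\frac TL.
\]
\end{lemma}

\begin{proof}
Insert Lemma \ref{lem:ETK}, and fix $s$ and $v$. If $\xi\ominus v$ has depth $s$, then $\xi^{(l)}=v_l$ for $m<l\le m+ks$. Inside a grid cube of side $L_s$, this confines $\xi$ to a single grid cube $Q$ of side $L$. The segment of integration meets $\ll1+T/L_s$ grid cubes of side $L_s$, and it spends time at most $1$ in any unit cube. By Lemma \ref{lem:count}, the contribution of $s$ and $v$ is
\[
\ll_n r(v)\min\Bigl\{1,\frac T{L_s}\Bigr\}\Bigl(1+\frac T{L_s}\Bigr)\exp(q)\,C^mp^{ks}\le2r(v)\exp(q)\,C^m\,\frac TL.
\]
There are $m$ values of $s$, and $\sum_vr(v)\le(3+2\log p)^{d^2m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:polytopes}]
Let $P$ be an intersection of half-spaces bounded by $H_1,\dots,H_n$, with normals $\nu_j$ satisfying $|\nu_j|=1$. A cell which meets no $H_j$ lies entirely inside or outside $P$. It contains its exact share of the points, and contributes nothing to the discrepancy. It remains to consider the $\ll_nL^{d-1}$ cells of $\CC=\bigcup_j\CC(H_j)$.

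Fix $c\in\CC$, rescale it to $[0,1)^d$, and let $P_c$ be the image of the part of $P$ in this cell. Then $P_c$ is defined in $[0,1)^d$ by conditions $\inner{\nu_j}y\in J_j$, where $J_j$ is the intersection of a half-line with $[-d-1,d+1]$.

Put $\delta=L^{-d}$. Lengthen or shorten $J_j$ by $\delta$ at both ends, and convolve the indicator function of the result with $\delta^{-1}\mathbf 1_{[-\delta/2,\delta/2]}$. An empty interval gives the zero function. We obtain continuous functions $0\le\phi_j^-\le\mathbf 1_{J_j}\le\phi_j^+\le1$ with
\[
|\widehat{\phi_j^\pm}(t)|\ll W(t)\coloneqq\frac1{(1+|t|)(1+\delta|t|)}.
\]
The functions $F_c^\pm(y)=\prod_j\phi_j^\pm(\inner{\nu_j}y)$ bound $\mathbf 1_{P_c}$ from above and below on $[0,1)^d$. All three functions are equal and constant on each grid cube of side $\delta$, except for a proportion $O_n(\delta)$ of these cubes. The means of $F_c^\pm$ over $G$ are therefore $|P_c|+O_n(\delta)$, and
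\[
\bigl|\#(Y_c\cap P_c)-L^d|P_c|\bigr|\le L^d\max_\pm|\Delta_c(F_c^\pm)|+O_n(1).
\]
Apply Fourier inversion to each $\phi_j^\pm$, and sum over $c$. Since $W$ does not depend on $c$, the discrepancy for $P$ is $\ll_nL^{d-1}+L^d\mathcal I$, where
\[
\mathcal I\coloneqq\int_{\R^n}\sum_{c\in\CC}|\Delta_c(t_1\nu_1+\dots+t_n\nu_n)|\prod_{j=1}^nW(t_j)\,dt.
\]

For $1\le j\le n$ and $T=1,2,4,\dots$, consider the part of $\R^n$ where $|t_j|$ is the largest coordinate and $T/2<\max\{1,|t_j|\}\le T$. There $W(t_j)\ll W(T)$. Fix the other coordinates, and integrate over $t_j$ using Lemma \ref{lem:segment} for each of the $n$ hyperplanes. Both $\int W$ and $\sum_TTW(T)$ are $\ll\log L$, so
\[
\mathcal I\ll_n\exp(q)\,(C\log p)^{d^2m}\,\frac{(\log L)^n}L.
\]
As $(\log L)^n\ll_n2^m(\log p)^n$, this proves the first assertion. The second follows because $(C\log p)^{d^2m}=N^{\epsilon_p}$, where $\epsilon_p=d\log(C\log p)/(2\log p)$ tends to $0$.
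\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all N}]
Discrepancy is subadditive under unions. The bounds of Theorem \ref{main:polytopes} grow geometrically in $m$, so
\[
D_n(X_N)\ll_nq^2\exp(q)(\log p)^n\,N^{\frac12-\frac1{2d}+\epsilon_p}.
\]
Here $q\le\sqrt{\log N}$, and $\log p\asymp\log\log N$ by Bertrand's postulate.
\end{proof}

\begin{remark}
We do not know whether the factor $N^{\epsilon(N)}$ can be replaced by a power of $\log N$. The argument depends on the faces of $P$ being flat, which is what confines the frequencies to segments.
\end{remark}

\section{Upper bounds for spherical caps}\label{sec:caps}

\subsection{Circles in cylindrical coordinates}

We use height $z$ and longitude $\phi$, in which $d\mu=dz\,d\phi/4\pi$, and we write $u=1-z^2$. A cap whose boundary is a non-horizontal circle has the form
\begin{equation}\label{eq:cap}
a\sqrt u\cos(\phi-\phi_0)+bz\ge t,\qquad a>0,\quad a^2+b^2=1,\quad|t|<1.
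\end{equation}
Let $(z_-,z_+)$ be the interval on which
\[
E(z)\coloneqq a^2u-(t-bz)^2=(1-t^2)u-(b-tz)^2
\]
is positive. Over this interval the boundary consists of the two graphs $\phi=\phi_0\pm f(z)$, where
\[
f(z)=\arccos\frac{t-bz}{a\sqrt u}\in[0,\pi],\qquad f'(z)=\frac{b-tz}{u\sqrt{E(z)}}.
\]
The squares of $f'$, $f''$ and $f'''$ are rational functions of bounded degree. So, apart from $O(1)$ points, $(z_-,z_+)$ is a union of $O(1)$ {\bf regular} intervals, on which each of these derivatives has constant sign or vanishes identically.

For $s\in\R$ put $V=s^2u^2$ and $g_s(z)\coloneqq su^{3/2}(1+V)^{-1/2}$. The formula for $f'$ is equivalent to
\begin{equation}\label{eq:affine}
g_{f'(z)}(z)=\frac{b-tz}{\sqrt{1-t^2}},
\end{equation}
whose right side is affine in $z$. Differentiating $g_s$ in $s$, and twice in $z$, gives
\begin{equation}\label{eq:derivatives}
\partial_sg_s=\frac{u^{3/2}}{(1+V)^{3/2}},\qquad g_s''=-\frac{sQ}{u^{1/2}(1+V)^{5/2}},
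\end{equation}
where
\begin{equation}\label{eq:Q}
Q=V^2+(10-6u)V+6u-3,\qquad u\frac{dQ}{du}\ge6u+2V.
\end{equation}
These identities limit how long a circle can keep a nearly constant slope.

\begin{lemma}\label{lem:slope}
Let $s,\eta>0$, and suppose that $s\le|f'|\le(1+\eta)s$ on an interval $J$. Then $|J|\ll\min\{1,1/s\}\,\eta^{1/3}$. If $z^2\le1/3$ on $J$, then $\eta^{1/3}$ may be replaced by $\eta^{1/2}$.
\end{lemma}

\begin{proof}
Since $|J|\le\min\{2,\pi/s\}$, we may assume that $\eta\le1$. The set
\[
Z=\{z\mid V\le1,\ u\le3/5,\ 3u+V\ge1/5\}
\]
consists of at most two intervals, and $z^2>1/3$ on it. Checking the three ways in which a point can fail to lie in $Z$ shows that $|Q|\ge(1+V)^2/2$ outside $Z$.

Shortening $J$ by a bounded factor, we may assume that it lies in $Z$ or is disjoint from $Z$. Since $u$ is concave and non-negative, passing to the middle third of $J$ ensures that $u\asymp U$ on $J$ for some constant $U$. Put $W=1+s^2U^2$. By \eqref{eq:affine} and \eqref{eq:derivatives}, $g_s$ differs on $J$ from an affine function by $O(\eta sU^{3/2}W^{-3/2})$. If $|Q|\ge Q_0$ on a subinterval of length $\gg|J|$, then taking a second difference of $g_s$ there gives
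\[
Q_0|J|^2\ll\eta U^2W.
\]

If $J$ is disjoint from $Z$, we can take $Q_0\asymp W^2$. Then $|J|^2\ll\eta U^2/W\ll\eta\min\{1,1/s\}^2$.

If $J\subseteq Z$, then $W\asymp1$ and $U\ll\min\{1,1/s\}$, and $|dQ/dz|\gg1/U$ by \eqref{eq:Q}. So we can take $Q_0\asymp|J|/U$ on one of the outer thirds of $J$, and we get $|J|^3\ll\eta U^3$.
\end{proof}

\subsection{Counting along a circle}

From now on \eqref{eq:bad} is assumed, and $N$ is large.

\begin{lemma}\label{lem:psi}
For every interval $I\subseteq(z_-,z_+)$, every $\theta\in\R$ and either sign,
\[
\sum_{z_j\in I}\psi\Bigl(j\alpha+\theta\pm\frac{f(z_j)}{2\pi}\Bigr)\ll N^{3/8}.
\]
If $z^2\le1/3$ on $I$, then the sum is $\ll N^{1/3}$.
\end{lemma}

\begin{proof}
Let $\tau\in\{1/3,1/2\}$ be the exponent supplied by Lemma \ref{lem:slope}, and put $\kappa=\tau/(1+\tau)\in\{1/4,1/3\}$. We must prove the bound $N^{(1-\kappa)/2}$. Absorb the sign into $f$, and assume that $I$ is regular.

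The part of $I$ where $|f'|>N^{2/3}$ contains $O(N^{1/3})$ of the $z_j$, and may be ignored. Leaving aside for now the part where $|f'|<2/N$, we cover the rest by the intervals
\[
I_\sigma=\{z\in I\mid\sigma\le|f'(z)|<2\sigma\},
\]
with $\sigma$ a power of $2$ in $[N^{-1},N^{2/3}]$. Fix $\sigma$, and put
\[
\ell=\min\{1,1/\sigma\},\qquad R=\ell\sqrt{N\sigma},\qquad K_0=\sqrt{N/\sigma},\qquad H=R^{1/3}K_0.
\]
Then $|I_\sigma|\ll\ell$, $H\le N$ and $H\sigma/N\le N^{-1/9}$. Apply Lemma \ref{lem:ET} on $I_\sigma$. Its first term is $\ll N\ell/H=R^{2/3}$.

Let $\Sigma_h$ be the $h$th exponential sum. Let $a_h$ be an integer nearest to $h\alpha$, and put $s_h=\pi N(\alpha-a_h/h)$. After we subtract $a_hj$, the phase of $\Sigma_h$ has derivative
\[
\frac h{\pi N}\bigl(s_h-f'(z_j)\bigr)
\]
with respect to $j$, and this is monotone. If $|s_h|\ge4\sigma$, its modulus lies between $\frac12\norm{h\alpha}$ and $\frac32\norm{h\alpha}$. By Lemma \ref{lem:KL} and \eqref{eq:reciprocals}, such $h$ contribute $O((\log N)^2)$ in total.

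If $|s_h|<4\sigma$, the derivative is smaller than $1/2$. For any $\eta>0$, Lemma \ref{lem:KL} gives
\begin{equation}\label{eq:resonant}
\Sigma_h\ll N\rho(J_h)+\frac N{h\eta\sigma}+1,\qquad J_h=[s_h-\eta\sigma,s_h+\eta\sigma],
\end{equation}
where $\rho$ is the image under $f'$ of Lebesgue measure on $I_\sigma$. The last term contributes $O(\log N)$.

Group these $h$ according to $g=\gcd(a_h,h)$ and the power $K$ of $2$ with $K\le h/g<2K$. Put $T=K/K_0\le R^{1/3}$. By \eqref{eq:bad} we have $N/K^2\ll|s_h|<4\sigma$, so $T\gg1$. Within a group the fractions $a_h/h$ are distinct, with reduced denominators less than $2K$. The $s_h$ are therefore separated by at least $\delta=\sigma/(2T^2)$, and the group has $O(T^2)$ members. We claim that, summing over a group,
\begin{equation}\label{eq:mass}
\sum_h\rho(J_h)\ll\ell(\eta^\tau+\eta T^2).
\end{equation}

If $2\eta\sigma>\delta$, this holds because the $J_h$ overlap with multiplicity $O(\eta T^2)$. Otherwise, note that $f'$ is not constant, by Lemma \ref{lem:slope}. So $\rho$ has density $1/|f''|$, which is monotone on the interval supporting it. To each $J_h$ that meets this support, attach the adjacent interval $J'_h$ of length $\delta$ on the side where the density is larger. The $J'_h$ have disjoint interiors. All but $O(1)$ of them lie in the support, and for these $\rho(J_h)\le4\eta T^2\rho(J'_h)$. For the exceptions, $\rho(J_h)\ll\ell\eta^\tau$ by Lemma \ref{lem:slope}. This proves \eqref{eq:mass}.

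By \eqref{eq:mass}, the first two terms of \eqref{eq:resonant} contribute
\[
\ll\frac R{gT}\Bigl(\eta^\tau+\eta T^2+\frac T{gR\eta}\Bigr)
\]
to the sum of $|\Sigma_h|/h$ over the group. With $\eta=\min\{(T/gR)^{1/(1+\tau)},(gRT)^{-1/2}\}$, this is
\[
\ll R^{1-\kappa}g^{-1-\kappa}T^{\kappa-1}+R^{1/2}g^{-3/2}T^{1/2}.
\]
Summing over $g$ and over the dyadic values $1\ll T\le R^{1/3}$, we find that $I_\sigma$ contributes $\ll R^{1-\kappa}+(\log N)^2$. Since $R^2=N\min\{\sigma,1/\sigma\}$, the sum over $\sigma$ is $\ll N^{(1-\kappa)/2}$.

On the part where $|f'|<2/N$, take $H=N^{2/3}$. By \eqref{eq:bad}, every $h<H$ has $|s_h|\ge4/N$. The first of the two cases above then applies with $\sigma=1/N$, and gives $O(N^{1/3})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:three} and of the upper bound in Theorem \ref{main:fibonacci}]
Let $B$ be an intersection of at most five open or closed caps. Cut the sphere at $O(1)$ heights, into zones on which the horizontal sections of $B$ are empty, full, or unions of $O(1)$ arcs whose endpoints move along graphs $\phi_0\pm f(z)$. The cuts contain $O(1)$ points of $S_N$.

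The indicator function of the event that $j\alpha$ lies modulo $1$ in an arc from $x$ to $x'$ is
\[
x'-x+\psi(j\alpha-x')-\psi(j\alpha-x),
\]
for suitable values of $\psi$ at integers. The lengths $x'-x$ have bounded variation in $z$, so their total over all the heights $z_j$ is $N\mu(B)+O(1)$. By Lemma \ref{lem:psi},
\[
\#(S_N\cap B)=N\mu(B)+O(N^{3/8}),
\]
and the error is $O(N^{1/3})$ if $z^2\le1/3$ on $B$. The first estimate is the upper bound in Theorem \ref{main:fibonacci}.

The set $\Omega$ has four components, each an intersection of four hemispheres, and $z^2\le1/3$ on it. Its three cyclic images are disjoint and cover the sphere up to a null set. Adding twelve instances of the second estimate gives $\#(S'_N\cap B)=N\mu(B)+O(N^{1/3})$ for every cap $B$, including $B=S^2$. This proves Theorem \ref{main:three}.
\end{proof}

\section{Flat points and the lower bound}\label{sec:lower}

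A flat boundary point with rational slope produces a large error in planar lattice point problems, as shown by Randol \cite{Ran66} and Colin de Verdi\`ere \cite{CdV77}. We show that, in cylindrical coordinates, some circle has a point of fourth order contact with its tangent in any prescribed oblique direction.

\begin{lemma}\label{lem:flat}
For every $s>0$ there is a cap \eqref{eq:cap} such that, for all large $h$,
\[
\Bigl|\int_{z_-}^{z_+}\exp(ihsz)\sin(hf(z))\,dz\Bigr|\gg h^{-1/4}.
\]
The estimate is uniform for $s\in[\pi/3,3\pi]$.
\end{lemma}

\begin{proof}
By \eqref{eq:Q}, $Q$ increases with $u$, from $-3$ at $u=0$ to a positive value at $u=1$. Hence $g_s''$ has exactly two zeros $\pm\zeta$, with $0<\zeta<1$, and both are simple. Let $A+Bz$ be the tangent line to $g_s$ at $\zeta$. On $(0,1)$ the function $g_s$ is positive with negative derivative, so $B<0<A$. It is strictly convex on $(\zeta,1)$, so $A+B<g_s(1)=0$.

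Put $t=-B/\sqrt{1+B^2}$ and $b=A/\sqrt{1+B^2}$. Then the right side of \eqref{eq:affine} is $A+Bz$, and
\[
(1-b^2)u-(t-bz)^2=(1-t^2)\bigl(u-(A+Bz)^2\bigr).
\]
This expression is positive at $\zeta$, because $g_s^2<u$. So $|b|<1$, and we have a cap with $\zeta\in(z_-,z_+)$. The expression is negative at $z=\pm1$, so $z_\pm\in(-1,1)$ and $|f'|\to\infty$ at both endpoints. All these data depend smoothly on $s$.

By \eqref{eq:affine} and the positivity of $\partial_sg_s$, the functions $f'\mp s$ and $A+Bz\mp g_s$ vanish to the same order at every point of $(z_-,z_+)$. In particular $f'-s$ has a zero of order exactly three at $\zeta$. A zero of order at least three requires $A+Bz$ to be an inflectional tangent of $g_s$ or $-g_s$. The four such tangents are $\pm A\pm Bz$, and they are distinct. So all other zeros of $f'-s$, and all zeros of $f'+s$, have order at most two.

Write the sine in terms of exponentials, obtaining the phases $sz\pm f(z)$, and use a smooth cutoff near $\zeta$. We apply the standard estimates of \cite[Chapter VIII, \S1]{Ste93}. Near $\zeta$, a smooth change of variable turns $sz-f(z)$ into a constant plus $\pm w^4$. This part has modulus $ch^{-1/4}+O(h^{-1/2})$, with $c>0$.

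Everything else splits into finitely many intervals, on each of which the phase has monotone derivative and one of its first three derivatives is bounded away from zero. Van der Corput's lemma bounds these parts by $O(h^{-1/3})$. Both estimates are locally uniform in $s$, and compactness completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main:fibonacci}]
As $\Dcap\ge1$ for any non-empty set, we may assume that $N$ is large. By Dirichlet's theorem there is a positive integer $h\le\sqrt N$ with $\norm{h\alpha}\le1/\sqrt N$. By \eqref{eq:bad},
\[
h\ge\tfrac13\sqrt N\qquad\text{and}\qquad s\coloneqq\frac{\pi N\norm{h\alpha}}h\in[\pi/3,3\pi].
\]
Let $B_\theta$ be the cap of Lemma \ref{lem:flat} for this $s$, rotated so that $\phi_0=2\pi\theta$. Extend $f$ continuously to $[-1,1]$ by the constant values $0$ or $\pi$ outside $(z_-,z_+)$. The $j$th point of $S_N$ then lies in $B_\theta$ exactly when $\norm{j\alpha-\theta}\le f(z_j)/2\pi$, apart from finitely many $\theta$. Therefore
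\[
\int_0^1\bigl(\#(S_N\cap B_\theta)-N\mu(B_\theta)\bigr)e(-h\theta)\,d\theta=\frac1{\pi h}\sum_{j=0}^{N-1}e(-hj\alpha)\sin(hf(z_j)).
\]
Up to a constant factor of modulus one, $e(-hj\alpha)=\exp(\pm ihsz_j)$, with a sign independent of $j$. The function $\exp(\pm ihsz)\sin(hf(z))$ has total variation $O(h)$ and vanishes outside $(z_-,z_+)$. Comparing the sum with an integral and using Lemma \ref{lem:flat}, we conclude that
\[
\Dcap(S_N)\ge\frac N{2\pi h}\Bigl|\int_{z_-}^{z_+}\exp(ihsz)\sin(hf(z))\,dz\Bigr|-O(1)\gg Nh^{-5/4}\ge N^{3/8}.\qedhere
\]
\end{proof}

\end{document}
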